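\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Cbar}{\overline{C_7}}

\title{A short proof of the sharp minimum-degree thresholds\\ for clique joins of odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $r\ge1$ and $k\ge2$, let $K_r\vee C_{2k+1}$ be the graph in which every vertex of an $r$-clique is joined to every vertex of a disjoint $(2k+1)$-cycle. Hu, Hong, Ma, Liu and Zhang found the minimum degree that forces a $(K_r\vee C_{2k+1})$-free graph of order $n\ge1000(r+1)k^8$ to be $(r+2)$-colourable, together with all extremal graphs. Their argument rests on Illingworth's structure theory of locally colourable graphs and on theorems of H\"aggkvist and of Yuan and Peng about odd cycles. We give a short proof from first principles, which works for all $n\ge200(r+1)k$. Its main step is to delete a largest independent set and apply induction on $r$.
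\end{abstract}

\section{Introduction}

We work with finite simple graphs. The symbols $|G|$, $\delta(G)$ and $\chi(G)$ stand for the order, minimum degree and chromatic number of $G$, and $\N=\{1,2,\ldots\}$. We call $G$ \emph{$H$-free} when none of its subgraphs, induced or not, is a copy of $H$. The \emph{join} $G_1\vee G_2$ consists of disjoint copies of $G_1$ and $G_2$ and every edge from one to the other. A \emph{blow-up} of $F$ replaces the vertices of $F$ by disjoint nonempty independent sets and its edges by complete bipartite graphs; it is denoted by $F(t)$ when all these sets have size $t$. The graph $K_0$ has no vertices.

Erd\H{o}s and Simonovits \cite{ES} asked how large the minimum degree of an $H$-free graph must be to force a given bound on its chromatic number. The model result is due to Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}: for $r\ge2$, minimum degree above $\frac{3r-4}{3r-1}n$ makes an $n$-vertex $K_{r+1}$-free graph $r$-colourable. Brandt \cite{Br} later found a short proof. For large $C_{2k+1}$-free graphs, the degree threshold for bipartiteness is $2n/(2k+3)$ when $k\le4$, by H\"aggkvist \cite{Ha}, and $n/6$ when $k\ge5$, by Yuan and Peng \cite{YP24}. Families of odd cycles and the extremal graphs are treated in \cite{YP25}.

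Write $H_{r,k}=K_r\vee C_{2k+1}$. A graph is \emph{$r$-locally bipartite} if the common neighbours of each $r$-clique induce a bipartite graph, that is, if it is $H_{r,k}$-free for all $k\ge1$. Illingworth \cite{IlB,IlC} showed that such a graph is $(r+2)$-colourable once its minimum degree exceeds $\frac{3r+1}{3r+4}n$.

Hu, Hong, Ma, Liu and Zhang \cite{HHMLZ} recently settled the problem for a single forbidden graph $H_{r,k}$. Let $\delta_\chi(H,c)$ be the infimum of those $d\in[0,1]$ for which all sufficiently large $H$-free graphs $G$ with $\delta(G)\ge d|G|$ are $c$-colourable, and put
\[
\delta_{r,2}=\frac{5r+2}{5r+7},
\qquad
\delta_{r,k}=\frac{3r+1}{3r+4}\quad(k\ge3).
\]
They proved the following theorem for $n\ge1000(r+1)k^8$; see \cite[Theorem~1.3]{HHMLZ}.

\begin{theorem}\label{thm:main}
Let $r\ge1$, $k\ge2$ and $n\ge200(r+1)k$. Suppose that $G$ is an $H_{r,k}$-free graph on $n$ vertices with $\delta(G)\ge\delta_{r,k}n$ and $\chi(G)>r+2$. Then there is $t\in\N$ such that
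\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item $n=(5r+7)t$ and $G\cong K_r(5t)\vee C_7(t)$, if $k=2$;
\item $n=(3r+4)t$ and $G\cong K_{r-1}(3t)\vee\Cbar(t)$, if $k\ge3$.
\end{enumerate}
Moreover, $\delta_\chi(H_{r,k},r+2)=\delta_{r,k}$.
\end{theorem}

The proof in \cite{HHMLZ} is a deduction from several substantial results. It uses the cycle theorems of \cite{Ha,YP24,YP25}, Illingworth's colourability theorem, his theorem forcing a copy of $K_{r-1}\vee\Cbar$, and his theorem on homomorphisms to $\Cbar$. Illingworth's arguments for $r=1$ analyse the missing edges of odd wheels in an edge-maximal graph. For general $r$ they pass through graphs with $b$-colourable neighbourhoods, and these in turn require the structure of locally bipartite graphs down to minimum degree $8n/15$.

We prove Theorem~\ref{thm:main} without any of these results. The new step is to show that deleting a largest independent set $I$ from a non-extremal $r$-locally bipartite graph of the given minimum degree leaves an $(r-1)$-locally bipartite graph. If this failed, then $|I|$ would lie strictly between $\frac23(n-\delta(G))$ and $n-\delta(G)$, and one degree count on a shortest odd cycle excludes this whole interval. The stability and homomorphism theorems of \cite{HHMLZ}, which reach below the threshold, are not treated here.

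Several ingredients are adapted from earlier work, although all are proved below. Dense pairs, and their connection with largest independent sets and the Moser spindle, are due to Illingworth \cite{IlB,IlC}. The exchange argument in Lemma~\ref{lem:spindle} is the one Brandt \cite{Br} applied to his $5$-wheel-like graphs. Lemma~\ref{lem:blowup} extends the count in \cite[Corollary~2.2]{HHMLZ}, and the weights $3$ and $1$ occur in \cite[Lemma~4.5]{HHMLZ}. Goddard and Lyle \cite{GL} and Nikiforov \cite{Ni} split off an independent set to run an induction for clique-free graphs; as noted in \cite{IlC}, their lemma is not available in the present range of degrees. Lemma~\ref{lem:cycle} is a weak form of the cycle theorems, and its device of completing an odd path through a large common neighbourhood appears in \cite{YP25}.

Section~\ref{sec:local} deals with $r$-locally bipartite graphs, including the case of equality. Section~\ref{sec:main} contains the lemma on odd cycles and the proof of Theorem~\ref{thm:main}.

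\section{The threshold for $r$-locally bipartite graphs}\label{sec:local}

Let $G$ be a graph of order $n$. We write $N(R)$ for the set of common neighbours of a vertex set $R$, with $N(\varnothing)=V(G)$; thus $0$-locally bipartite means bipartite. A vertex \emph{misses} every vertex to which it is not adjacent, including itself. Put
\[
D=n-\delta(G).
\]
Each vertex misses at most $D$ vertices, so $|N(R)|\ge n-|R|D$ and independent sets have size at most $D$. For $r,t\in\N$, the two extremal graphs are
\[
G_r(t)=K_r(5t)\vee C_7(t)
\qquad\text{and}\qquad
G_r^*(t)=K_{r-1}(3t)\vee\Cbar(t).
\]
The first has $n=(5r+7)t$ and $D=5t$, and the second has $n=(3r+4)t$ and $D=3t$. The condition $\delta(G)\ge\frac{3r+1}{3r+4}n$ is the same as $n\ge(r+\frac43)D$. In this section we prove the following result, whose strict form is Illingworth's theorem and whose equality case is implicit in \cite{HHMLZ}.

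\begin{theorem}\label{thm:local}
Let $r\ge1$, and let $G$ be $r$-locally bipartite with $n\ge(r+\frac43)D$. Then $\chi(G)\le r+2$, or $G\cong G_r^*(t)$ for some $t\in\N$.
\end{theorem}

We shall use one double count repeatedly. Given disjoint vertex sets $R,S$ and $q\in\N$, assign weight $q$ to each vertex of $R$ and weight $1$ to each vertex of $S$. Let $\mu(x)$ be the total weight missed by $x$. Then
\begin{equation}\label{eq:count}
\sum_{x\in V(G)}\mu(x)\le(q|R|+|S|)D,
\qquad\text{and}\qquad
\mu(x)\ge q\quad\text{for all }x\notin N(R).
\end{equation}
We also need a standard fact on odd cycles and a way to recognize the extremal graphs.

\begin{lemma}\label{lem:shortest}
If a shortest odd cycle $C$ of a graph has length at least $5$, then each vertex has at most two neighbours on $C$, and two such neighbours are at distance two on $C$.
\end{lemma}

\begin{proof}
For vertices of $C$ this holds because $C$ has no chord. If a vertex outside $C$ is adjacent to $x,y\in V(C)$, it forms an odd cycle with the odd $x$--$y$ arc, so the even arc has length two. There cannot be three such neighbours, since the two vertices at distance two from $x$ are the ends of an arc of length four.
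\end{proof}

\begin{lemma}\label{lem:blowup}
Let $(F_0,q)$ be $(C_7,5)$ or $(\Cbar,3)$, and let $p\ge0$. If $qn\ge(qp+7)D$ and $G$ has a vertex-surjective homomorphism to $F=K_p\vee F_0$, then $G\cong K_p(qt)\vee F_0(t)$ for some $t\in\N$.
\end{lemma}

\begin{proof}
For $a\in V(F)$, let $m(a)$ count the vertices of $G$ whose image is missed by $a$ in $F$. A vertex in the fibre of $a$ misses all of them, so $m(a)\le D$. On the other hand,
\[
q\sum_{a\in V(K_p)}m(a)+\sum_{a\in V(F_0)}m(a)=qn\ge(qp+7)D.
\]
Hence $m(a)=D$ for every $a$, and a vertex in the fibre of $a$ misses nothing else. So $G$ is a blow-up of $F$ whose fibres over $K_p$ have size $D$. In a suitable cyclic order of $V(F_0)$, the sets missed by its vertices are the seven intervals of length $q$; for $C_7$, go round the cycle in steps of two. Comparing consecutive intervals shows that the seven fibre sizes have period $q$. As $q$ is coprime to $7$, they all equal $t=D/q$.
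\end{proof}

Two vertices, possibly equal, form a \emph{dense pair} if their common neighbourhood contains an $(r+1)$-clique. An $r$-locally bipartite graph has no $K_{r+3}$, so in such a graph the vertices of a dense pair miss each other. A \emph{spindle} consists of a vertex $v$ and an edge $w_1w_2$ such that $v$ forms a dense pair with each of $w_1,w_2$.

\begin{lemma}\label{lem:spindle}
If $G$ satisfies the hypotheses of Theorem~\ref{thm:local} and has a spindle, then $G\cong G_r^*(t)$ for some $t\in\N$.
\end{lemma}

\begin{proof}
Let $v,w_1,w_2$ be a spindle. Choose $(r+1)$-cliques $L_i\subseteq N(\{v,w_i\})$, $i=1,2$, so that $R=L_1\cap L_2$ is as large as possible, and put
\[
p=|R|,\qquad S=\bigl((L_1\cup L_2)\setminus R\bigr)\cup\{v,w_1,w_2\}\subseteq N(R).
\]
As $v$ misses $w_1$ and $w_2$, these three vertices are distinct and lie outside $L_1\cup L_2$. Thus $|S|=2(r+1-p)+3$. We have $p\le r-1$, since $p=r+1$ would give a $K_{r+3}$ and $p=r$ would give a $5$-cycle on $S$.

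We claim that each $x\in N(R)$ misses at least three vertices of $S$. If $x$ misses no vertex of $L_1$, then, as $G$ has no $K_{r+3}$, it misses $v$, $w_1$ and a vertex of $L_2\cup\{w_2\}$. The same applies with the indices exchanged. So assume that $x$ misses $y_1\in L_1\setminus R$ and $y_2\in L_2\setminus R$. If it missed nothing else in $S$, replacing $y_i$ by $x$ in each $L_i$ would enlarge $R$. This proves the claim.

Now \eqref{eq:count} with $q=3$ gives
\[
3n\le\sum_x\mu(x)\le(2r+p+5)D\le(3r+4)D\le3n.
\]
Therefore $p=r-1$, $|S|=7$, and $\mu(x)=3$ for every vertex $x$. In particular, the complement of $G[S]$ is $2$-regular. It is not $C_3\cup C_4$, for then $G[S]$ would have a $3$-colouring, in which the edges $L_i\setminus R$ would force $w_1$, $v$ and $w_2$ to receive the same colour. Hence $G[S]\cong\Cbar$. Write $S=\{z_i:i\in\mathbb Z_7\}$, where $z_i$ misses $z_{i-1},z_i,z_{i+1}$, and let $F=G[R\cup S]\cong K_{r-1}\vee\Cbar$.

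Next we show that each vertex $x$ of $G$ has the same neighbours in $F$ as some vertex $\varphi(x)$ of $F$. If $x$ misses some $u\in R$, it misses nothing else in $F$, and we take $\varphi(x)=u$. Otherwise $x\in N(R)$ has four neighbours in $S$. These contain no triangle, so no three of their indices are pairwise non-consecutive. The indices therefore form either one run of four consecutive residues or two runs of two. In the second case they are $i,i+1,i+3,i+4$ for some $i$, and $xz_{i+3}z_{i+5}z_{i+2}z_{i+4}x$ is a $5$-cycle in $N(R\cup\{z_i\})$, which is impossible. In the first case they are $i+2,\ldots,i+5$ for some $i$, and we take $\varphi(x)=z_i$.

The map $\varphi$ fixes $V(F)$. Suppose that $\varphi(x)$ misses $\varphi(y)$. Then both images equal some $u\in R$, or both lie in some set $\{z_i,z_{i+1}\}$. Accordingly, $N(\{x,y\})$ contains the $(r+1)$-clique $(R\setminus\{u\})\cup\{z_0,z_2,z_4\}$ or $R\cup\{z_{i+3},z_{i+5}\}$, so $x$ misses $y$. Thus $\varphi$ is a homomorphism onto $F$, and Lemma~\ref{lem:blowup} applies.
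\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We use induction on $r$. By Lemma~\ref{lem:spindle}, we may assume that $G$ has no spindle. Let $I$ be a largest independent set, and put $\alpha=|I|\le D$.

Any two vertices of a largest independent set form a dense pair. Indeed, together they miss at most $2D-\alpha$ vertices, so they have more than $(r-1)D+\alpha$ common neighbours. Choose an $(r-1)$-clique greedily among these. More than $\alpha$ of them are adjacent to the whole clique, so it can be extended by an edge. This has two consequences.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item \emph{No $x\notin I$ forms a dense pair with a vertex $v\in I$.} For $x$ has a neighbour $w\in I$, and $v$ and the edge $xw$ would be a spindle.
\item \emph{Every other largest independent set $I'$ is disjoint from $I$.} Otherwise $x\in I'\setminus I$ and $v\in I'\cap I$ would contradict (a).
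\end{enumerate}

We claim that $G-I$ is $(r-1)$-locally bipartite. Suppose instead that $R$ is an $(r-1)$-clique of $G-I$ such that $G[N(R)\setminus I]$ has an odd cycle. Let $C$ be a shortest one, and let $\ell$ be its length. Since $G$ is $r$-locally bipartite, every vertex of $I$ misses a vertex of $R\cup V(C)$. We first deduce that
\begin{equation}\label{eq:window}
\tfrac23D<\alpha<D.
\end{equation}
Take $v\in I$ and a vertex $x\notin I$ missed by $v$. The upper bound holds because $v$ misses all of $I\cup\{x\}$. For the lower bound, let $w\in I$ be a neighbour of $x$, and extend $x$ greedily to an $r$-clique $T$ in the neighbourhood of $w$. The set $N(T)$ splits into two independent sets. The one containing $w$ meets $I$ but omits $v$, so by (b) it has fewer than $\alpha$ vertices. Hence $2\alpha>|N(T)|\ge n-rD\ge\frac43D$, proving \eqref{eq:window}.

Apply \eqref{eq:count} with $S=V(C)$ and $q=\ell-2$. Each vertex of $N(R)\setminus I$ has at most two neighbours on $C$: for $\ell\ge5$ this is Lemma~\ref{lem:shortest}, and for $\ell=3$ it holds because $G$ has no $K_{r+3}$. Thus $\mu\ge\ell-2$ outside $I$. The total weight is $r(\ell-2)+2$, so
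\begin{equation}\label{eq:key}
\sum_{y\in I}\mu(y)\le\bigl(r(\ell-2)+2\bigr)D-(\ell-2)(n-\alpha)
\le2D-(\ell-2)\bigl(\tfrac43D-\alpha\bigr).
\end{equation}
If $\ell\ge5$, we use $\mu\ge1$ on $I$. Then \eqref{eq:key} gives $\alpha\le3\alpha-2D$, that is, $\alpha\ge D$. If $\ell=3$, then $R\cup V(C)$ is an $(r+2)$-clique. A vertex missing just one member of this clique forms a dense pair with that member, so $\mu\ge2$ on $I$ by (a). Then \eqref{eq:key} gives $2\alpha\le\frac23D+\alpha$, that is, $\alpha\le\frac23D$. Both outcomes contradict \eqref{eq:window}, and the claim follows.

If $r=1$, then $G-I$ is bipartite and $\chi(G)\le3$. Let $r\ge2$. The graph $G-I$ has at least $(r+\frac13)D$ vertices, each missing at most $D$ vertices, so the induction hypothesis applies to it. If $\chi(G-I)\le r+1$, then $\chi(G)\le r+2$. Otherwise $G-I\cong G_{r-1}^*(t)$ for some $t$. Then $D\ge3t$ and
\[
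(3r+1)t=n-\alpha\ge n-D\ge\bigl(r+\tfrac13\bigr)D\ge(3r+1)t.
\]
So $\alpha=D=3t$, the vertices of $I$ miss nothing outside $I$, and $G\cong G_r^*(t)$.
\end{proof}

\section{The threshold for $H_{r,k}$-free graphs}\label{sec:main}

Under the hypotheses of Theorem~\ref{thm:main}, the common neighbourhood of an $r$-clique induces a $C_{2k+1}$-free graph whose minimum degree is at least a quarter of its order. The next lemma describes such graphs. It reduces the case $k\ge3$ to Theorem~\ref{thm:local}, and for $k=2$ it leaves one further configuration, which is settled by \eqref{eq:count}.

\begin{lemma}\label{lem:cycle}
Let $k\ge2$, and let $Q$ be a non-bipartite $C_{2k+1}$-free graph of order $m\ge200k$ with $\delta(Q)\ge m/4$. Then $k=2$ and a shortest odd cycle of $Q$ has length $7$.
\end{lemma}

\begin{proof}
Let $C$ be a shortest odd cycle, of length $\ell$. If $\ell\ge5$, summing the degrees on $C$ and using Lemma~\ref{lem:shortest} gives $\ell m/4\le2m$. Hence $\ell\le7$. Suppose that the conclusion fails, so that $\ell\le2k+1$.

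There are five vertices any two of which are joined by a path of odd length at most $\min\{5,2k-1\}$. If $\ell\ge5$, take any five vertices of $C$. If $C$ is a triangle $abc$, take $a,b,c$ and distinct neighbours $a'$ of $a$ and $b'$ of $b$ outside $C$; any two of these are joined by a path of length $1$ or $3$.

Call two distinct vertices \emph{linked} if they have at least $5k$ common neighbours. Any five vertices include a linked pair: their degrees sum to at least $5m/4$, so the ten pairwise intersections of their neighbourhoods have total size at least $m/4\ge50k$. Hence some linked pair $x,y$ is joined by a path $P$ of odd length at most $\min\{5,2k-1\}$. Write this length as $2k+1-2j$, where $1\le j\le k$.

Let $B$ be the set of common neighbours of $x$ and $y$ outside $P$, so that $|B|\ge5k-4>4(k-1)$. The graph of linked pairs on $B$ has no independent set of size five, so its chromatic number is at least $k$. It therefore has a subgraph of minimum degree at least $k-1$, and hence a path $b_1\ldots b_j$. As $5k>2k+1$, we can choose distinct vertices $c_1,\ldots,c_{j-1}$ outside $V(P)\cup\{b_1,\ldots,b_j\}$ with $c_i$ adjacent to $b_i$ and $b_{i+1}$. The path $xb_1c_1b_2\ldots c_{j-1}b_jy$ has length $2j$ and forms a $C_{2k+1}$ with $P$, a contradiction.
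\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The degree condition says that $n\ge(r+\frac75)D$ if $k=2$, and $n\ge(r+\frac43)D$ if $k\ge3$. In either case, for each $r$-clique $R$ the graph $Q=G[N(R)]$ is $C_{2k+1}$-free and satisfies
\[
|Q|\ge n-rD\ge\max\Bigl\{\frac43D,\frac n{r+1}\Bigr\}\ge200k,
\qquad
\delta(Q)\ge|Q|-D\ge\frac{|Q|}4.
\]
So Lemma~\ref{lem:cycle} applies whenever $Q$ is not bipartite. In particular, no such $Q$ contains a triangle or a $5$-cycle, and $G$ has no $K_{r+3}$.

\medskip\noindent\textbf{Case 1: $k=2$.}

Here $n>(r+\frac43)D$, so $G$ is none of the graphs $G_r^*(t)$. By Theorem~\ref{thm:local}, some $r$-clique $R$ has a non-bipartite common neighbourhood $Q=G[N(R)]$. Let $C$ be a shortest odd cycle of $Q$; it has length $7$. By Lemma~\ref{lem:shortest}, every vertex of $Q$ misses at least five vertices of $C$. Thus \eqref{eq:count} with $S=V(C)$ and $q=5$ gives
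\[
5n\le\sum_x\mu(x)\le(5r+7)D\le5n,
\]
and $\mu(x)=5$ for every $x$. Let $F=G[R\cup V(C)]\cong K_r\vee C_7$. A vertex outside $Q$ misses one vertex of $R$ and nothing else in $F$. A vertex of $Q$ has exactly two neighbours on $C$, at distance two. So each vertex $x$ has the same neighbours in $F$ as a unique vertex $\varphi(x)$ of $F$, and $\varphi$ fixes $V(F)$.

Suppose that $xy$ is an edge and that $\varphi(x)$ misses $\varphi(y)$. If both images equal $u\in R$, then $R\setminus\{u\}$, $x$, $y$ and an edge of $C$ form a $K_{r+3}$. Otherwise $x,y\in V(Q)$, and their images are at distance $0$, $2$ or $3$ on $C$, so they are joined by a walk of length $2$ or $4$ on $C$. Replacing the ends of this walk by $x,y$ and adding the edge $xy$ gives a closed walk of length $3$ or $5$ in $Q$. Neither outcome is possible. Hence $\varphi$ is a homomorphism onto $F$, and $G\cong G_r(t)$ by Lemma~\ref{lem:blowup}.

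\medskip\noindent\textbf{Case 2: $k\ge3$.}

Now Lemma~\ref{lem:cycle} shows that $G$ is $r$-locally bipartite, and $G\cong G_r^*(t)$ by Theorem~\ref{thm:local}.

\medskip
Finally, we determine $\delta_\chi(H_{r,k},r+2)$. The graphs in (i) and (ii) have minimum degree exactly $\delta_{r,k}n$, which gives $\delta_\chi(H_{r,k},r+2)\le\delta_{r,k}$. They have chromatic number $r+3$ and arbitrarily large order, so equality follows once we know that they are $H_{r,k}$-free.

Let $s\ge0$, and let $J$ contain neither $H_{s,k}$ nor $K_{s+3}$. Then the join of $J$ with an independent set $A$ contains neither $H_{s+1,k}$ nor $K_{s+4}$. Indeed, an $(s+1)$-clique meeting $A$ has the common neighbourhood that an $s$-clique has in $J$, while the common neighbourhood of an $(s+1)$-clique inside $J$ is the union of $A$ and an independent set of $J$. For $k=2$, start with $s=0$ and $J=C_7(t)$, which has no triangle and no $5$-cycle. For $k\ge3$, start with $s=1$ and $J=\Cbar(t)$, in which every neighbourhood is a blow-up of a path. Repeatedly joining independent sets of size $5t$ or $3t$, respectively, shows that $G_r(t)$ is $H_{r,2}$-free and that $G_r^*(t)$ is $H_{r,k}$-free.
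\end{proof}

\end{document}
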